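# A tangent-line proof of the greedy guarantees for Kalman filter sensor selection

Claude

*Autonomous unpublished manuscript*

## Abstract

Chamon, Pappas and Ribeiro proved guarantees for greedy sensor selection in Kalman filtering and smoothing, under the mean-square error and the worst-case error. We derive both guarantees in half a page from the scalar inequality $x/(1+\sigma)\le x/(1+x)\le x$, valid for $0\le x\le\sigma$. The mean-square constant improves: it depends only on the largest signal-to-noise ratio of a single sensor. The explicit worst-case guarantee turns out to hold for every sensor set. The key step is a matrix inequality, so it also applies to the recursive Kalman filter and, for stable systems, to its steady state.

## 1. The theorem

We write $\preceq$ for the positive semidefinite order, $\|\cdot\|$ for the spectral norm, and $X+u$ for $X\cup\{u\}$.

Let $O$ be a finite nonempty set of sensors. For each $k$ in a finite set of times, fix a weight $\theta_k\ge0$ and matrices $A_k\succ0$ and $M_{u,k}\succeq0$ for $u\in O$. Their size may depend on $k$. For $X\subseteq O$ put

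$$
M_{X,k}=\sum_{u\in X}M_{u,k},\qquad Y_k(X)=(A_k+M_{X,k})^{-1}.
$$

The reductions in mean-square error and in worst-case error are

$$
g(X)=\sum_k\theta_k\big(\operatorname{tr}Y_k(\emptyset)-\operatorname{tr}Y_k(X)\big),\qquad
h(X)=\sum_k\theta_k\big(\|Y_k(\emptyset)\|-\|Y_k(X)\|\big).
$$

These are $-f_T$ and $-f_S$ in the notation of [1]. For either objective, the greedy algorithm starts from $G_0=\emptyset$. It forms $G_{j+1}$ by adding a new sensor that increases the objective most, breaking ties arbitrarily. Define

$$
\alpha=\min_k\frac{\lambda_{\min}(A_k)}{\lambda_{\max}(A_k+M_{O,k})},\qquad
\epsilon=\sum_k\theta_k\frac{\|M_{O,k}\|}{\lambda_{\min}(A_k)^2}.
$$

**Theorem 1** (Chamon, Pappas and Ribeiro [1, Theorems 5 and 6]). *Let $s\ge1$ and $0\le r\le|O|$, and let $T\subseteq O$ have at most $s$ elements. The greedy sets for $g$ and for $h$ satisfy, respectively,*

$$
\text{(a)}\quad g(G_r)\ge(1-e^{-\alpha r/s})\,g(T),
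\qquad\qquad
\text{(b)}\quad h(G_r)\ge(1-e^{-r/s})\,\big(h(T)-s\epsilon\big).
$$

The two theorems of [1] are instances of this statement for the system

$$
x_{k+1}=Fx_k+w_k,\qquad y_{u,k}=H_ux_k+v_{u,k},
$$

over a window of times $k=m,\dots,m+N-1$. Here $x_0$, the $w_k$ and the $v_{u,k}$ are independent Gaussian vectors with positive definite covariances $\Pi_0$, $W$ and $\Sigma_u$. With $V_u=H_u^{\top}\Sigma_u^{-1}H_u$, the data are

$$
\text{filtering:}\qquad A_k=P_{k|k-1}^{-1},\qquad M_{u,k}=V_u, \tag{F}
$$

$$
\text{smoothing:}\qquad A_k=\operatorname{diag}(\Pi_0,W,\dots,W)^{-1},\qquad M_{u,k}=\Phi_k^{\top}(I\otimes V_u)\Phi_k. \tag{S}
$$

The matrix $\Phi_k$ is block lower triangular, with $(i,j)$ block $F^{i-j}$ for $0\le j\le i\le k$. In (F), the prediction covariance $P_{k|k-1}$ is a given matrix that does not vary with $X$, as the proofs in [1] require. Section 5 shows that the theorem is false without this convention.

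### Previous proofs

The proof in [1] develops two notions of approximate supermodularity and a greedy theorem for each.

- For (a), which first appeared in [2], it compares the gain of a sensor at two different sets. It uses an inversion lemma for singular updates, a perturbation and limit argument, a trace–eigenvalue inequality and a telescoping sum.
- For (b), it differentiates the largest eigenvalue along a homotopy and integrates a bound on the derivative.

Chamon and Ribeiro [3] give related bounds for $\operatorname{tr}(LYL^\top)$, losing the squared condition number of $L$. Kohara et al. [4] sharpen the smoothing guarantee using curvature, but quote the bound $\alpha$ from [2].

The simplest related argument I know is that of Harshaw, Feldman, Ward and Karbasi [5, Claim 10]. For a single time and rank-one $M_u$, they use the Woodbury formula to obtain (a) with $(1+\|A^{-1}\|\max_u\|M_u\|)^{-1}$ in place of $\alpha$. See [6, §4.2] for a recent refinement for coordinate measurements. The idea of comparing both joint and individual gains with $\operatorname{tr}(YM_uY)$ is in [5], and I use it here. The rank-one result does not cover Theorem 1: in (S), even a scalar sensor contributes a matrix of rank $k+1$.

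The final greedy recursion is the classical one of Nemhauser, Wolsey and Fisher [7], in the form used by Das and Kempe [8].

### What is new

We make the comparison before taking traces. It then reduces to a scalar inequality, whatever the ranks, and that one inequality proves both (a) and (b). The proof uses no inversion lemma, perturbation, differentiation or supermodularity.

It also proves more. Let $\sigma\ge0$ be the least number such that

$$
M_{u,k}\preceq\sigma A_k\quad\text{for all }u,k,\qquad\text{and put}\qquad \gamma=\frac1{1+\sigma}.
$$

We prove (a) with $\gamma\ge\alpha$ in place of $\alpha$. Unlike $\alpha$, the constant $\gamma$ pays neither for the number of candidate sensors nor for the condition number of $A_k$. We prove (b) by showing that its right side is never positive.

Section 2 is the complete proof. Section 3 recovers the intermediate theorems of [1]. Sections 4 and 5 give extensions and their limits.

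## 2. The proof

The lemma compares the decrease of a matrix inverse with its tangent approximation.

**Lemma 2.** *Let $R\succ0$ and $M\succeq0$. Put $Y=R^{-1}$ and $D=Y-(R+M)^{-1}$. Then*

$$
0\preceq D\preceq YMY.
$$

*If $M\preceq\sigma R$, then also $YMY\preceq(1+\sigma)D$.*

*Proof.* Let $S=Y^{1/2}MY^{1/2}\succeq 0$. Since $R+M=Y^{-1/2}(I+S)Y^{-1/2}$, we have

$$
D=Y^{1/2}\,S(I+S)^{-1}\,Y^{1/2},\qquad YMY=Y^{1/2}\,S\,Y^{1/2}.
$$

Every eigenvalue $x$ of $S$ satisfies $0\le x/(1+x)\le x$. If $M\preceq\sigma R$, then $x\le\sigma$, so $x\le(1+\sigma)\,x/(1+x)$. ∎

**Proof of Theorem 1(a).** Fix $k$ and drop it from the notation. We have $\gamma\ge\alpha$, because for every $u$

$$
A+M_u\preceq\lambda_{\max}(A+M_O)\,I\preceq\alpha^{-1}A .
$$

Let $G\subseteq O$ and $Y=Y(G)$, so that $M_u\preceq\sigma A\preceq\sigma Y^{-1}$. Apply Lemma 2 first to $M_{T\setminus G}$ and then to each $M_u$:

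$$
Y(G)-Y(G\cup T)\ \preceq\ \sum_{u\in T\setminus G}YM_uY\ \preceq\ (1+\sigma)\sum_{u\in T\setminus G}\big(Y(G)-Y(G+u)\big). \tag{1}
$$

Take $G=G_j$ with $j<r$, take traces, and sum over $k$ with weights $\theta_k$. The function $g$ is nondecreasing, since $D\succeq0$ in the lemma. The last sum in (1) becomes a sum of at most $s$ single-sensor gains, none larger than the greedy gain. Hence

$$
g(T)-g(G_j)\ \le\ g(G_j\cup T)-g(G_j)\ \le\ \frac s\gamma\,\big(g(G_{j+1})-g(G_j)\big). \tag{2}
$$

So $d_j=g(T)-g(G_j)$ satisfies $d_{j+1}\le(1-\gamma/s)\,d_j$. Since $d_0=g(T)\ge0$ and $0\le1-\gamma/s\le e^{-\gamma/s}$, we get $d_r\le e^{-\gamma r/s}g(T)$. ∎

**Proof of Theorem 1(b).** By Lemma 2 with $R=A$, every $X\subseteq O$ satisfies

$$
0\le\|Y(\emptyset)\|-\|Y(X)\|\le\|Y(\emptyset)-Y(X)\|\le\|A^{-1}M_XA^{-1}\|\le\frac{\|M_O\|}{\lambda_{\min}(A)^2}. \tag{3}
$$

Summing over $k$ with weights $\theta_k$ gives $0\le h(X)\le\epsilon$. Therefore $h(G_r)\ge0\ge h(T)-s\epsilon$, which implies (b). ∎

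Thus, with the explicit constant $\epsilon$, part (b) does not distinguish the greedy set from any other set.

## 3. The supermodularity statements

The proof above bypasses Theorems 1–4 of [1]. We recover them here, because the guarantees in [1] can also be read with the exact supermodularity constants in place of their bounds $\alpha$ and $\epsilon$. Write $\Delta_uf(X)=f(X+u)-f(X)$.

**Proposition 3** ([1, Theorems 3 and 4]). *For $X\subseteq X'\subseteq O$ and $u\in O\setminus X'$,*

$$
\Delta_ug(X)\ge\alpha\,\Delta_ug(X'),\qquad \Delta_uh(X)\ge\Delta_uh(X')-\epsilon .
$$

*Proof.* The function $h$ is nondecreasing with values in $[0,\epsilon]$, so all its increments lie in $[0,\epsilon]$. This proves the second inequality.

For the first, fix $k$. Let $R_X=A+M_X$, whose eigenvalues lie between $a=\lambda_{\min}(A)$ and $b=\lambda_{\max}(A+M_O)$. Let $D_X=Y(X)-Y(X+u)\succeq0$. Then $R_XD_X=M_uY(X+u)$. A product of two positive semidefinite matrices has nonnegative trace, so

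$$
b\operatorname{tr}D_X\ \ge\ \operatorname{tr}\big(M_uY(X+u)\big)\ \ge\ \operatorname{tr}\big(M_uY(X'+u)\big)\ \ge\ a\operatorname{tr}D_{X'} .
$$

Now use $a/b\ge\alpha$ and sum over $k$ with weights $\theta_k$. ∎

This last chain is the comparison made in [1]. The identity $R_XD_X=M_uY(X+u)$ replaces the perturbation argument of [1, Lemma 3].

For Theorems 1 and 2 of [1], let $f$ be nondecreasing with $f(\emptyset)=0$. Suppose that for some $0<\beta\le1$ and $\delta\ge0$,

$$
\Delta_uf(X)\ge\beta\,\big(\Delta_uf(X')-\delta\big)\qquad\text{whenever }X\subseteq X'\text{ and }u\notin X'.
$$

Adding the elements of $T\setminus G_j$ to $G_j$ one at a time gives

$$
\big(f(T)-s\delta\big)-f(G_j)\le\frac s\beta\,\big(f(G_{j+1})-f(G_j)\big).
$$

This is recursion (2) with target $f(T)-s\delta$. Hence $f(G_r)\ge(1-e^{-\beta r/s})(f(T)-s\delta)$, the claim being trivial when the target is negative. The two theorems are the cases $\delta=0$ and $\beta=1$.

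## 4. The recursive filter and the smoothed states

The data (F) and (S) do not quite describe the state errors obtained by using a fixed sensor set $X$ from time $0$ onward. In the recursive filter, $P_{k|k-1}$ itself depends on $X$. In (S), since independent Gaussian measurements add their precisions, $Y_k(X)$ is the posterior covariance of

$$
z_k=(x_0,w_0,\dots,w_{k-1}),
$$

whereas the states are $(x_0,\dots,x_k)=\Phi_kz_k$.

Inequality (1) handles both points. In this section $Y_k$ comes from (S), and $L_k$ is the last block row of $\Phi_k$. The actual smoothing and filtering error covariances are

$$
Q_k(X)=\Phi_kY_k(X)\Phi_k^{\top},\qquad P_k(X)=L_kY_k(X)L_k^{\top}.
$$

**Corollary 4.** *Define $g$ and $h$ using $Q_k$, or using $P_k$, in place of $Y_k$. Compute $\alpha$, $\gamma$ and $\epsilon$ from (S). Then (a) holds, even with $\gamma$ in place of $\alpha$. Part (b) holds once the $k$-th term of $\epsilon$ is multiplied by $\|\Phi_k\|^2$.*

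*Proof.* For any matrix $L$, the map $Z\mapsto LZL^{\top}$ is linear and preserves $\preceq$. For (a), apply it to (1) before taking traces. For (b), the map multiplies the bound in (3) by at most $\|L\|^2$, and $\|L_k\|\le\|\Phi_k\|$. ∎

Now suppose that $F$ has spectral radius less than $1$. It is standard that $P_\infty(X)=\lim_kP_k(X)$ then exists and does not depend on $\Pi_0$ [9, Ch. 4]. A recent survey [10, §5.11] reports that no instance-dependent greedy guarantee comparable to the one-step bound is available for the steady-state error. For stable systems, (1) gives one.

**Corollary 5.** *If $F$ has spectral radius less than $1$, then (a) holds for $g(X)=\operatorname{tr}P_\infty(\emptyset)-\operatorname{tr}P_\infty(X)$, with $\alpha$ replaced by $1/(1+\sigma_\infty)$, where*

$$
\sigma_\infty=\max_u\Big(\sum_{j\ge0}\big\|\Sigma_u^{-1/2}H_uF^jW^{1/2}\big\|\Big)^2<\infty .
$$

*Proof.* We may take $\Pi_0=W$. Let $J$ be the lower shift matrix of size $k+1$. Then

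$$
A_k^{-1/2}M_{u,k}A_k^{-1/2}=B^{\top}B,\qquad B=\sum_{j=0}^kJ^j\otimes\big(\Sigma_u^{-1/2}H_uF^jW^{1/2}\big).
$$

The triangle inequality gives $\|B\|^2\le\sigma_\infty$, so (1) holds with $\sigma_\infty$ for every $k$. Apply $Z\mapsto\operatorname{tr}(L_kZL_k^{\top})$ to its outer terms and let $k\to\infty$. Monotonicity also passes to the limit. We obtain (2) with $\gamma=1/(1+\sigma_\infty)$ and conclude as before. ∎

This is consistent with the inapproximability result of [11], which concerns system-independent ratios for the error itself rather than its reduction.

## 5. The original constants do not transfer to the actual errors

One might try to read Theorems 5 and 6 of [1] as four statements about the actual covariances $P_k(X)$ and $Q_k(X)$, with the constants unchanged. Corollary 4 proves one of them, the mean-square bound for smoothing. The other three are false, so the reading in Section 1 is not an avoidable restriction. As in the greedy counterexample of [11], the example below uses sensors that are valuable only together.

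Take the single time $k=1$ with weight $1$ (so $m=N=1$), and take $r=s=2$. For small $\eta>0$, let

$$
\Pi_0=\operatorname{diag}(\eta^{-2},\eta^{-4},1),\qquad W=I,\qquad \Sigma_u=1,
$$

$$
H_1=\eta\,(1,1,0),\qquad H_2=\eta\,(1,-1,0),\qquad H_3=H_4=\eta^{3/2}(1,0,0).
$$

Take $x_0$ to have mean zero, and write its first two coordinates as $\xi/\eta$ and $\zeta/\eta^2$, with $\xi,\zeta$ independent standard normal variables. At time $0$, sensors 1 and 2 observe $\xi\pm\zeta/\eta$, and sensors 3 and 4 observe $\sqrt\eta\,\xi$, all with unit noise.

Let $v(X)\in(0,1]$ be the variance of $\xi$ given the time-$0$ outputs of $X$. Taking the sum and difference of outputs 1 and 2 shows that $v(\{1,2\})=1/3$. If $X$ contains $i\le1$ of the sensors $1,2$ and $j$ of the sensors $3,4$, then

$$
\frac1{v(X)}=1+\frac{i\eta^2}{1+\eta^2}+j\eta,\qquad\text{so}\qquad 1-v(X)=j\eta+O(\eta^2).
$$

Hence, on any objective of the form $1-v+O(\eta^2)$, the greedy algorithm picks $\{3,4\}$ and gains $O(\eta)$, while $\{1,2\}$ gains $2/3+O(\eta^2)$.

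**Filtering.** Let $F=\eta\,e_1e_1^{\top}$. Then $P_{1|0}(X)=\operatorname{diag}(1+v(X),1,1)$. Since $\sum_uV_u=O(\eta^2)$, Lemma 2 gives $P_1(X)=P_{1|0}(X)+O(\eta^2)$. So both $g$ and $h$, defined using $P_1$, equal $1-v+O(\eta^2)$. Whichever set is used to evaluate $P_{1|0}$ in (F), we get $\alpha\ge1/2-O(\eta^2)$ and $\epsilon=O(\eta^2)$. Both (a) and (b) therefore fail for small $\eta$.

**Smoothing.** Fix a small $\eta$ and let $F=t\,e_3e_1^{\top}$. Since $H_uF=0$, the data (S) have $M_{u,1}=I\otimes V_u$. Thus $Y_1(X)$ and $\epsilon$ do not depend on $t$, and the top left entry of $Y_1(X)$ is $v(X)/\eta^2$. As $t\to\infty$, the matrix $\Phi_1/t$ tends to a matrix whose only nonzero entry is a $1$ in the first column. Hence $\eta^2t^{-2}\|Q_1(X)\|\to v(X)$. For $h$ defined using $Q_1$, we get $\eta^2t^{-2}h\to1-v$, while $\eta^2t^{-2}\epsilon\to0$. So (b) fails for large $t$.
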